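\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Hypothesis BL}

\providecommand{\A}{\mathbb A}
\providecommand{\C}{\mathbb C}
\providecommand{\N}{\mathbb N}
\providecommand{\PP}{\mathbb P}
\providecommand{\Q}{\mathbb Q}
\providecommand{\Z}{\mathbb Z}

\title[$\ell^p$-Improving and Inhomogeneous Systems]{$\ell^p$-Improving for Polynomial Curves and Optimal Bounds for Inhomogeneous Vinogradov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each pair $p<q$, we determine the order of the $\ell^p\to\ell^q$ norm of the discrete averages along every polynomial curve of sufficiently large degree. This gives the exact range of boundedness of the fractional integrals $I_\lambda$ on such curves, for each $\lambda<1/2$. Assuming the weak Bombieri--Lang conjecture over $\Q$, we also prove the optimal bound for inhomogeneous Vinogradov systems and all of their subsystems. The number of variables may be even or odd, and the variables may be restricted to an arbitrary set. The main geometric input is unconditional: up to the critical number of variables, the generic system carries a volume form with logarithmic poles.
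\end{abstract}

\maketitle

\section{Introduction}
Let $\gamma=(P_1,\ldots,P_d)$, where the $P_i$ are integer polynomials of degrees $1\le k_1<\cdots<k_d=k$, and $k\ge2$. Put
$$D=k_1+\cdots+k_d.$$
We call $\gamma$ \emph{monomial} if $P_i(n)=n^{k_i}$ for each $i$. The \emph{moment curve} is the monomial curve with $k_i=i$. For $f:\Z^d\to\C$ and $0<\lambda<1$, define
$$A_Nf(x)=\frac1N\sum_{n=1}^Nf(x-\gamma(n)),\qquad I_\lambda f(x)=\sum_{n=1}^\infty\frac{f(x-\gamma(n))}{n^\lambda}.$$
Dendrinos, Hughes and Vitturi \cite{DHV22} conjectured that for $p\le q$,
\begin{equation}\label{eq:DHV}
\|A_N\|_{\ell^p\to\ell^q}\lessapprox N^{-D(\frac1p-\frac1q)}+N^{-\frac1p}+N^{-\frac1{q'}}.
\end{equation}
Our first theorem is unconditional. It shows that for any fixed $p<q$, the conjecture holds, with no $N^\epsilon$-loss, apart from finitely many choices of $(k_1,\ldots,k_d)$.

\begin{theorem}\label{thm:averages}
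Let $l\ge2$ be an integer and suppose $k\ge(4l)^{2l}$. If $(p,q)\in[1,\infty]^2$ satisfies
$$l\Big(\frac1p-\frac1q\Big)>\min\Big\{\frac1p,\frac1{q'}\Big\},$$
then $\|A_N\|_{\ell^p\to\ell^q}\sim N^{-1/p}+N^{-1/q'}$.
\end{theorem}

\begin{corollary}\label{cor:fractional}
Let $l\ge2$, $k\ge(4l)^{2l}$ and $0<\lambda\le\frac{l-1}{2l-1}$. Then $I_\lambda$ is bounded from $\ell^p(\Z^d)$ to $\ell^q(\Z^d)$ if and only if $1/p>1-\lambda$ and $1/q<\lambda$.
\end{corollary}

We turn to the counting problem behind these estimates. Fix signs $\sigma_1,\ldots,\sigma_r\in\{\pm1\}$. For $\mathcal A\subset[-N,N]\cap\Z$ and $z\in\Z^d$, let
$$\mathcal N_r(\mathcal A;z)=\#\Big\{n\in\mathcal A^r:\sum_{i=1}^r\sigma_i\gamma(n_i)=z\Big\}.$$
For the moment curve, with alternating signs and $\mathcal A$ an interval, Glidewell \cite{Gli26} found the optimal bound for the odd number $r=2D-1$. He pointed out that even $r$ is much harder. We treat every $r$, under the following assumption, the weak Bombieri--Lang conjecture over $\Q$.

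\begin{hypothesis}
The rational points of a positive-dimensional variety of general type over $\Q$ are not Zariski dense.
\end{hypothesis}

\begin{theorem}\label{thm:counting}
Assume Hypothesis BL and let $\gamma$ be monomial. For every $r\in\N$, every choice of signs, every nonempty $\mathcal A\subset[-N,N]\cap\Z$ and every $z\ne0$,
$$\mathcal N_r(\mathcal A;z)\lessapprox(\#\mathcal A)^{\lfloor(r-1)/2\rfloor}+(\#\mathcal A)^{r-D},$$
uniformly in $\mathcal A$ and $z$. If $r$ is odd, this also holds for $z=0$.
\end{theorem}

Neither term can be improved. With alternating signs and $z=\gamma(a)$ or $z=\gamma(a)-\gamma(b)$, cancelling pairs of variables produce the first term. For an interval $\mathcal A$, the pigeonhole principle produces the second.

According to Huang and Yu \cite{HY26b}, Hypothesis BL is stated as a theorem in a recent preprint of Davidson and Wooley \cite[Theorem 1.1]{DW26}, who deduce it from another recent preprint. The results of \cite{HY26b} on $k$th powers rest on it. We have not checked that proof, so we keep it as a hypothesis. We have not been able to remove it from Theorem \ref{thm:counting}, nor to prove \eqref{eq:DHV} unconditionally in the full range.

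Both theorems follow from bounds for the solutions that avoid one fixed hypersurface. Given signs $\sigma_1,\ldots,\sigma_j$ and a polynomial $W$ in $j$ variables, put
$$\Phi(x)=\sum_{i=1}^j\sigma_i\gamma(x_i),\qquad
\mathcal R_W(N)=\sup_z\#\{n\in([-N,N]\cap\Z)^j:\Phi(n)=z,\ W(n)\neq0\}.$$
We call the signs \emph{admissible} if $j\le D$, with one exception: when $\gamma$ is the moment curve and $j=D$, we also require $\sigma_1+\cdots+\sigma_j\ne0$.

\begin{theorem}\label{thm:fibres}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $2\le j<k$, there is a nonzero $W$ with $\mathcal R_W(N)\lesssim N^{\theta+\epsilon}$, where
$$\theta=\sum_{m=1}^{j-1}(m+1)(k-j)^{-1/m}.$$
\item[(b)] Assume Hypothesis BL. If $\gamma$ is monomial and the signs are admissible, there is a nonzero $W$ with $\mathcal R_W(N)\lesssim N^\epsilon$.
\end{enumerate}
\end{theorem}

The rest of the introduction covers notation, earlier work and some special cases. Section \ref{sec:deduction} deduces Theorems \ref{thm:averages} and \ref{thm:counting} from Theorem \ref{thm:fibres}. Section \ref{sec:fibres} proves Theorem \ref{thm:fibres}, beginning with the simpler part (a). Section \ref{sec:fractional} proves Corollary \ref{cor:fractional}.

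\subsection{Notation}
Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\gamma$, the number of variables, the exponents and $\epsilon$. They never depend on $N$, $z$ or the sets being counted. We write $X\lessapprox Y$ if $X\lesssim N^\epsilon Y$ for every $\epsilon>0$. The exponent dual to $q$ is $q'$.

Irreducible means irreducible over $\C$. For $Y\subset\A^j$, we let $Y(N)$ be the set of integer points of $Y$ in $[-N,N]^j$. We use the Schwartz--Zippel bound: a variety of dimension $m$ and degree $e$ has at most $e(\#\mathcal A)^m$ points with all coordinates in $\mathcal A$.

\subsection{Previous Work}
The operators $I_\lambda$ along $k$th powers were studied by Stein and Wainger \cite{SW00}. Pierce \cite{Pierce11} related them to mean values of Weyl sums. Oberlin \cite{Oberlin01}, Kim \cite{Kim15} and Dendrinos--Hughes--Vitturi \cite{DHV22} used Christ's method of refinements \cite{Christ98} to reduce such estimates to solution counting. Averages along general polynomials were considered in \cite{HKLMY20}.

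Glidewell \cite{Gli26} proved \eqref{eq:DHV} for the moment curve. Huang and Yu proved it for cubes \cite{HY26a}, and for higher powers using \cite{DW26}; see \cite{HY26b}. Theorem \ref{thm:averages} covers a smaller range of exponents than \cite{HY26b}, but applies to arbitrary polynomials and does not use Hypothesis BL. Its walk-counting step follows \cite[Proposition 2.2]{HY26b}. Theorem \ref{thm:fibres}(a) iterates Heath-Brown's determinant method \cite{HB02} in the manner of Salberger and Wooley \cite{SW10}.

For the moment curve and $r=2s<2D$, Vinogradov's mean value theorem bounds the number of solutions by $N^{s+\epsilon}$. Brandes--Hughes \cite{BH22} and Wooley \cite{Wooley23} saved a power of $N$ when one of $z_1,\ldots,z_{d-1}$ is nonzero.

For $\gamma(n)=n^k$, Theorem \ref{thm:fibres}(b) is the result of Davidson and Wooley quoted in \cite[Theorem C]{HY26b}. We know their paper only through that account. The exponent reported there suggests that they use the same device as our Lemma \ref{lem:logCY}, and we claim no priority for it. The passage from Hypothesis BL to uniform bounds goes back to Caporaso--Harris--Mazur \cite{CHM97} and Abramovich--Voloch \cite{AV96}.

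A single diagonal equation is smooth at infinity, while a system is usually singular there. The new steps for systems are Theorem \ref{thm:logpoles}, which controls these singularities, and the argument of Section \ref{sec:count}, which removes the exceptional hypersurface at no cost.

\subsection{Applications}
The following are special cases of Theorem \ref{thm:counting}.

\begin{corollary}
Assume Hypothesis BL.
\begin{enumerate}
\item[(i)] If $s<d(d+1)/2$ and $z\ne0$, then the system
$$\sum_{i=1}^s(x_i^m-y_i^m)=z_m\qquad(1\le m\le d)$$
has $\lessapprox N^{s-1}$ solutions in $[-N,N]^{2s}$.
\item[(ii)] For every $z\in\Z$, the equation $z=n_1^3-n_2^3+n_3^3-n_4^3+n_5^3$ has $\lessapprox N^2$ solutions in $[-N,N]^5$.
\item[(iii)] If $s\ge2k-2$, every $n\in\N$ has $O_\epsilon(n^{s/k-1+\epsilon})$ representations as a sum of $s$ positive $k$th powers.
\end{enumerate}
\end{corollary}

Part (ii) is the estimate proposed in \cite[Section 1.3]{Gli26}.

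\section{Proof of Theorems \ref{thm:averages} and \ref{thm:counting} from Theorem \ref{thm:fibres}}\label{sec:deduction}

\subsection{Proof of Theorem \ref{thm:averages}}
Take $j=2l-1$ and alternating signs. Since $k-j\ge(4l)^{j-1}$, we have
$$\theta\le\frac{j(j+1)}{2}\cdot\frac1{4l}=\frac{2l-1}4<l-1.$$
So there is a nonzero $W$ with $\mathcal R_W(N)\lesssim N^{l-1}$. Let $\Delta=\max\{1,\deg W\}$.

Let $E,F\subset\Z^d$ be finite and nonempty. Form a bipartite multigraph in which $x\in E$ is joined to $x+\gamma(n)\in F$ by an edge labelled $n$, for $1\le n\le N$. It has $I=N\langle A_N1_E,1_F\rangle$ edges. We claim that
\begin{equation}\label{eq:rwt}
I^{2l-1}\lesssim N^{l-1}(\#E\,\#F)^l.
\end{equation}
Always $I\le N\min\{\#E,\#F\}$ and $I\le k\,\#E\,\#F$. If $I\le8\Delta\max\{\#E,\#F\}$, then $I^2\lesssim N\,\#E\,\#F$, and \eqref{eq:rwt} follows.

Otherwise, repeatedly delete the vertices of $E$ of degree less than $I/(4\#E)$ and the vertices of $F$ of degree less than $I/(4\#F)$. At least half of the edges survive. Fix a surviving $x_0\in E$ and walk $j$ steps from it. At step $i$, choose the label $n_i$ so that $W(n_1,\ldots,n_i,\cdot)$ is not the zero polynomial. This excludes at most $\Delta$ edges at each step. The walk ends at $x_0+\Phi(n)\in F$, and $W(n)\ne0$. Hence
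$$\Big(\frac I{8\#E}\Big)^l\Big(\frac I{8\#F}\Big)^{l-1}\le\mathcal R_W(N)\,\#F,$$
which is \eqref{eq:rwt}.

Put $p_l=2-1/l$. By \eqref{eq:rwt}, $A_N$ has restricted weak type $(p_l,p_l')$ with norm $O(N^{-1/p_l})$. Also $\|A_N\|_{\ell^1\to\ell^\infty}\le k/N$. Real interpolation gives
$$\|A_N\|_{\ell^u\to\ell^{u'}}\lesssim N^{-1/u}\qquad(1\le u<p_l).$$
Now let $(p,q)$ be as in the theorem. By duality we may assume $1/q'\le1/p$. Set $\tau=1-1/p+1/q'$ and $1/u=1/(\tau q')$. The hypothesis on $(p,q)$ says precisely that $u<p_l$. Interpolating with $\|A_N\|_{\ell^1\to\ell^1}\le1$, with weight $\tau$ on the pair $(u,u')$, gives $\|A_N\|_{\ell^p\to\ell^q}\lesssim N^{-1/q'}$. The lower bound follows by testing $A_N$ and its adjoint on a point mass. \qed

\subsection{Proof of Theorem \ref{thm:counting}}\label{sec:count}
We may assume $r\le2D-1$. For larger $r$, fix the surplus variables and apply the odd case $r=2D-1$, which allows every $z$. Put
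$$j=\lfloor r/2\rfloor+1\le D,\qquad M=\#\mathcal A.$$
We must show that $\mathcal N_r(\mathcal A;z)\lesssim N^\epsilon M^{r-j}$.

Let $G$ be the group of maps $x\mapsto ax+b$ if $\gamma$ is the moment curve, and the group of maps $x\mapsto ax$ otherwise. It acts on all coordinates at once, and it sends fibres of $\Phi$ to fibres of $\Phi$.

In Theorem \ref{thm:fibres}(b), the exceptional set $Z_0=\{W=0\}$ may be replaced by the $G$-invariant set $\bigcap_{g\in G}g^{-1}Z_0$. Indeed, the elements of $G$ with integer coefficients are Zariski dense, so finitely many of them already give this intersection. Each of these maps the integer points of $[-N,N]^j$ injectively to integer points of size $O(N)$.

For every $j$-element set $J\subset\{1,\ldots,r\}$ with admissible signs, let $Z_J\subsetneq\A^J$ be such an invariant exceptional set. Put
$$\mathcal Z=\{x\in\A^r:(x_i)_{i\in J}\in Z_J\text{ for all admissible }J\}.$$
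This set does not depend on $z$. To count solutions outside $\mathcal Z$, choose $J$, fix the $r-j$ variables outside $J$, and apply Theorem \ref{thm:fibres}(b). This gives $O(N^\epsilon M^{r-j})$.

Let $Z$ be an irreducible component of $\mathcal Z$. It is $G$-invariant because $G$ is connected. No admissible set of $j$ coordinates is algebraically independent on $Z$.

\smallskip
\emph{Case 1: $\dim Z\le j-1$.} If $r$ is odd, then $j-1=r-j$ and Schwartz--Zippel suffices. Suppose $r$ is even. As $Z$ is a closed cone, it contains the origin, which is not a solution since $z\ne0$. So the solutions in $Z$ lie on a variety of bounded degree and of dimension at most $j-2=r-j$. Again Schwartz--Zippel suffices.

\smallskip
\emph{Case 2: $\dim Z\ge j$.} Now $Z$ has independent sets of $j$ coordinates, and none is admissible. Thus $\gamma$ is the moment curve, $j=D$, and every independent set of $D$ coordinates has exactly $D/2$ of each sign. In particular $D$ is even, so $D\ge6$.

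Every smaller independent set extends to one of size $D$. Hence the closures $Z_+$ and $Z_-$ of the projections of $Z$ to the coordinates of each sign have dimension at most $D/2$. There are $O(M^{D/2})$ choices for the variables with sign $-1$. Each choice determines the mean and the variance of the variables with sign $+1$.

If this variance is zero, there is at most one real solution. Otherwise let $Y\subset Z_+$ be the subvariety with the prescribed mean and variance. The action map $G\times Y\to Z_+$ is at most two-to-one, because the mean and variance of $gy$ determine $g$ up to two choices. Thus $\dim Y\le D/2-2$. Altogether $Z$ contains $O(M^{D-2})$ solutions. Since $j=D$ forces $r\ge2D-2$, this is $O(M^{r-j})$. \qed

\section{Proof of Theorem \ref{thm:fibres}}\label{sec:fibres}

The plan is to find a differential form on the generic fibre of $\Phi$. Subvarieties of bounded degree inherit such a form unless they lie in a fixed hypersurface. We can then lower the dimension one step at a time.

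\subsection{Subvarieties of fibres}
Let $Y\subset\A^j$ be closed and irreducible. A \emph{model} of $Y$ is a projective resolution of its closure in $\PP^j$ on which the reduced preimage $\partial$ of the hyperplane at infinity has simple normal crossings. Let $K$ be the canonical divisor of the model and $H$ the pullback of that hyperplane. Note that $\partial\le H$.

For integers $a\ge1$, $b\in\{0,1\}$ and $c\ge0$, say that $Y$ has property $\mathsf P(a,b,c)$ if
$$a(K+b\partial)-cH\quad\text{has a nonzero section.}$$
Regular forms pull back to regular forms, and logarithmic forms to logarithmic forms, so the choice of model is irrelevant. Since $H$ is big, $Y$ is of general type exactly when it has $\mathsf P(a,0,1)$ for some $a$.

The irreducible subvarieties of $\A^j$ of bounded degree are the members of finitely many families over $\Q$, given by Hilbert schemes. Members defined over $\Q$ lie over rational points of the base. By generic smoothness and semicontinuity, we may stratify so that each family has a simultaneous model and a given property $\mathsf P$ holds for all of its members or for none.

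Fix a property $\mathsf P$. We say that it has \emph{covering exponents} $\theta_1,\theta_2,\ldots\ge0$ if for all $j$ and $\Delta$ there is a constant $C$ such that the following holds. Whenever $Y\subset\A^j$ is irreducible, defined over $\Q$, of dimension $m\ge1$ and degree at most $\Delta$, and has $\mathsf P$, the set $Y(N)$ is covered by at most $CN^{\theta_m}$ hypersurfaces of degree at most $C$, none containing $Y$.

\begin{lemma}\label{lem:descent}
Let $\mathcal X\subset B\times\A^j$ be closed, irreducible and dominant over $B$. Suppose that the components of the general fibre have dimension $n$ and a property $\mathsf P$ with covering exponents $\theta_m$. Then there is a closed set $Z\subsetneq\mathcal X$ such that
$$\#(\mathcal X_z\setminus Z_z)(N)\lesssim N^{\theta_1+\cdots+\theta_n}\qquad\text{uniformly for }z\in B.$$
\end{lemma}

\begin{proof}
We may shrink $B$, putting the discarded fibres into $Z$. So assume that $B$ is smooth with trivial canonical bundle and that all fibres have dimension $n$. Let $\widetilde{\mathcal X}$ be a resolution of the closure of $\mathcal X$ in $B\times\PP^j$, with simple normal crossing boundary. After shrinking $B$ again, $a(K+b\partial)-cH$ has a nonzero section on $\widetilde{\mathcal X}$.

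We claim that, for each $\Delta$, the positive-dimensional irreducible subvarieties of fibres which have degree at most $\Delta$ and lack $\mathsf P$ all lie in a closed set $Z_\Delta\subsetneq\mathcal X$. If not, one family $\mathcal Y\to S$ of them dominates $\mathcal X$. Replacing $S$ by a smooth subvariety, we can make $\mathcal Y\to\mathcal X$ dominant and generically finite. Resolve the closure of $\mathcal Y$ in $S\times\PP^j$ so that it maps to $\widetilde{\mathcal X}$ and has simple normal crossing boundary. Our section pulls back to a nonzero section of $a(K+b\partial)-cH$ there. By adjunction, its restriction to a general fibre over $S$ shows that this fibre has $\mathsf P$. This contradiction proves the claim.

Now start with the components of $\mathcal X_z$. A variety $Y$ of dimension $m\ge1$ is treated as follows. If $Y\subset Z_\Delta$, discard it. If $Y$ is not defined over $\Q$, its rational points also lie on a distinct conjugate of $Y$, and hence on one hypersurface of degree at most $\deg Y$ not containing $Y$. Otherwise use the $O(N^{\theta_m})$ hypersurfaces given by $\mathsf P$. In the last two cases, replace $Y$ by the components of its intersections with these hypersurfaces.

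After $n$ rounds only $O(N^{\theta_1+\cdots+\theta_n})$ points remain. By B\'ezout's theorem, all degrees in this process have a bound that is known in advance. Take $\Delta$ to be this bound and $Z=Z_\Delta$.
\end{proof}

\subsection{Proof of part (a)}
We use the determinant method in the following form.

\begin{theorem}[{\cite{HB02}, \cite{Broberg04}}]\label{thm:det}
Let $Y\subset\PP^j$ be irreducible and defined over $\Q$, of dimension $m\ge1$ and degree $e$. Its rational points of height at most $N$ are covered by $O_{j,e,\epsilon}(N^{(m+1)e^{-1/m}+\epsilon})$ hypersurfaces of degree $O_{j,e,\epsilon}(1)$, none containing $Y$.
\end{theorem}

It suffices to use only the last equation, $\sum\sigma_iP_d(x_i)=z_d$. Its part at infinity is a smooth Fermat hypersurface. So for general $z_d$ its closure in $\PP^j$ is smooth and transverse to the hyperplane at infinity, and $K+\partial$ is linearly equivalent to $(k-j)H$. The general fibre therefore has $\mathsf P(1,1,k-j)$.

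Suppose that $Y$ has this property, dimension $m$ and degree $e$. Then $K-(k-j-1)H$ is effective. Cut a model of $Y$ by $m-1$ general hyperplanes. The resulting smooth curve is birational to a curve of degree $e$, so its genus $g$ satisfies
$$(k-j-1)e\le(K+(m-1)H)\cdot H^{m-1}=2g-2\le e(e-3).$$
Thus $e>k-j$. By Theorem \ref{thm:det}, the property has covering exponents $(m+1)(k-j)^{-1/m}+\epsilon/j$. Apply Lemma \ref{lem:descent} to the graph of the last coordinate of $\Phi$, and let $W$ be a nonzero polynomial vanishing on $Z$. \qed

\subsection{Logarithmic poles}
Nothing in this subsection uses Hypothesis BL.

\begin{theorem}\label{thm:logpoles}
Let $\gamma$ be monomial, let $j=D$, and let the signs be admissible. Then each component of the general fibre of $\Phi$ has $\mathsf P(1,1,0)$. That is, it carries a nonzero top-degree form with at worst logarithmic poles at infinity.
\end{theorem}

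For $\gamma(n)=(n,n^2)$ the general fibre is a smooth conic with two points at infinity, because $\sum\sigma_i\ne0$. It is isomorphic to $\C^*$, with the form $du/u$. We exclude this curve for the rest of the subsection.

We detect poles by measuring $p$-adic volume. In this subsection $p$ denotes a prime greater than $D$, and $\|\cdot\|$ is the maximum norm. Constants may depend on $p$.

\begin{lemma}\label{lem:volume}
For $t\ge1$, the set $\{x\in\Q_p^D:\|x\|=p^t,\ \|\Phi(x)\|\le1\}$ has measure $O(t^2)$.
\end{lemma}

\begin{proof}
Put $T=p^t$. Let $\psi$ be an additive character of $\Q_p$ with kernel $\Z_p$. For $\alpha\in\Q_p^d$ and a residue class $B\subset\Z_p$ modulo $p$, write
$$P_\alpha=\alpha\cdot\gamma,\qquad S_B(\alpha)=\int_B\psi(P_\alpha(y))\,dy.$$
Substitute $x=p^{-t}y$. The measure in question is $T^D$ times the measure of the set of $y$ with $\|y\|=1$ and $|\Phi_i(y)|\le T^{-k_i}$ for all $i$. By orthogonality, the part with $y\in B_1\times\cdots\times B_D$ contributes at most
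\begin{equation}\label{eq:integral}
\int_{|\alpha_i|\le T^{k_i}}\prod_{i=1}^D|S_{B_i}(\alpha)|\,d\alpha.
\end{equation}
We need only consider tuples of residues which are not all zero and satisfy $\Phi\equiv0\pmod p$.

Call a ball of centre $c$ and radius $\rho$ \emph{flat} for $\alpha$ if $|P_\alpha^{(m)}(c)|\le\rho^{-m}$ for $1\le m\le k$. This does not depend on the choice of centre. Let $\rho_B(\alpha)$ be the largest radius of a flat ball in $B$. Balls of radius $T^{-k}$ are flat, so $\rho_B$ takes $O(t)$ values. We claim that
\begin{equation}\label{eq:flat}
|S_B(\alpha)|\le kp\,\rho_B(\alpha).
\end{equation}

This is Hua's recursion. On a ball $c+p^h\Z_p$ that is not flat, write
$$P_\alpha(c+p^hy)-P_\alpha(c)=p^{-u}g(y)$$
with $u\ge1$ and $g\in\Z_p[y]$ nonzero modulo $p$. If $u=1$, the $p$ children of the ball are flat. If $u\ge2$, the integral over a child vanishes unless the child corresponds to a root of $g'$ modulo $p$. Starting from $B$, pass to such children, and stop at a ball that is flat or has $u=1$. Each terminal ball has radius at most $p\rho_B$.

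Since $p>k$, the polynomial $g'$ is nonzero modulo $p$. So a terminal ball other than $B$, with centre $c$ and radius $\rho$, has a root of $P_\alpha'$ in the disc $\{\xi\in\overline{\Q}_p:|\xi-c|<p\rho\}$. These discs are disjoint. Hence there are at most $k$ terminal balls, which proves \eqref{eq:flat}.

\smallskip
\emph{Case 1: $\gamma$ is not the moment curve.} Put $D_0=d(d+1)/2$, so that $D_0\le D-1$. By H\"older's inequality it suffices to bound
$$\int\rho_B^D\,d\alpha\le\sum_{b}\rho(b)^D\operatorname{meas}\{\alpha:b\text{ is flat}\},$$
where $b$ runs over the balls in $\Z_p$ of radius $\rho(b)\ge T^{-k}$.

A ball of radius $\rho$ containing $0$ is flat for a set of $\alpha$ of measure $\rho^{-D}$. These balls contribute $O(t)$. Now take a centre $c$ with $M=|c|/\rho>1$. The determinant of $\gamma'(c),\ldots,\gamma^{(d)}(c)$ is a unit times $c^{D-D_0}$. So the ball is flat for a set of measure at most
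$$\rho^{-D_0}|c|^{D_0-D}=\rho^{-D}M^{D_0-D}.$$
There are at most $M$ balls with given $|c|$ and $\rho$. Together they contribute at most $M^{1+D_0-D}\le1$. Summing over $|c|$ and $\rho$ gives $O(t^2)$. (Compare the treatment of incomplete systems in Tarry's problem \cite{ACK04}.)

\smallskip
\emph{Case 2: $\gamma$ is the moment curve and $k\ge3$.} The previous estimate now loses a factor $M$. We recover it from the signs.

The residues cannot all be equal, since $\sum\sigma_i$ is a unit and the residues are not all zero. If $k=3$, then moreover no five of the six are equal. Indeed, suppose five equal $u$ and the sixth equals $u'\ne u$. Then $au+a'u'\equiv au^2+a'u'^2\equiv0$, where $a$ and $a'$ are odd integers of absolute value at most $5$. This forces $u\equiv u'\equiv0$.

Put $e=2$ if $k=3$, and $e=1$ if $k\ge4$. No residue occurs more than $D-e$ times. For each $\alpha$, consider the two occurring classes with the largest values of $\rho_B$. We see that it suffices to bound
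$$\int\rho_B^{D-e}\rho_{B'}^e\,d\alpha$$
for distinct residue classes $B$ and $B'$. There are $O(t^2)$ pairs of values $(\rho_B,\rho_{B'})=(1/M,1/L)$. We show that each contributes $O(1)$.

For $c\in B$ and $c'\in B'$ we have $|c-c'|=1$. Hence
$$P_\alpha'(c),\ \ldots,\ P_\alpha^{(k-1)}(c),\ P_\alpha'(c')$$
are unimodular coordinates for $\alpha$. Given balls of radii $1/M$ and $1/L$ about $c$ and $c'$ are therefore both flat for a set of $\alpha$ of measure at most $M^{D-k}L$. There are at most $ML$ such pairs of balls, so the contribution is at most
$$ML\cdot M^{D-k}L\cdot M^{e-D}L^{-e}=M^{e+1-k}L^{2-e}.$$
For $k=3$ this equals $1$. For $k\ge4$ it equals $M^{2-k}L$. In that case, using flatness in $B$ alone gives the second bound
$$M\cdot M^D\cdot M^{1-D}L^{-1}=M^2L^{-1}.$$
The geometric mean of the two bounds is $M^{(4-k)/2}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logpoles}]
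The map $\Phi$ is dominant, as its Jacobian contains a generalized Vandermonde matrix. Close up its graph in $\A^d\times\PP^D$. Resolve this closure over $\Q$, leaving the graph itself unchanged, so that the boundary $\partial$ has simple normal crossings. We show that
$$\Omega=dx_1\wedge\cdots\wedge dx_D$$
has at most simple poles along $\partial$. Then $\Omega$ is a section of $K+\partial$, and adjunction on a general fibre finishes the proof.

Suppose that $\Omega$ has a pole of order $a\ge2$ along a component of $\partial$. Choose an algebraic point $y$ on this component and on no other. There are infinitely many primes $p$ for which $y$ is defined over $\Q_p$ and $\Phi(y)\in\Z_p^d$. Fix one with $p>D$.

Take $p$-adic analytic coordinates $(u,w)$ near $y$ in which $\partial$ is $u=0$. In a small neighbourhood of $y$ we have
$$\|\Phi\|\le1,\qquad\|x\|\lesssim|u|^{-h},\qquad|\Omega|\sim|u|^{-a}\,du\,dw$$
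for some $h\ge1$. For large $n$, the part of this neighbourhood with $|u|=p^{-n}$ is a subset of $\Q_p^D$ of measure $\sim p^{n(a-1)}$. By Lemma \ref{lem:volume} its measure is $O(n^3)$. This is a contradiction.
\end{proof}

\subsection{Proof of part (b)}
Assume Hypothesis BL. We need the fibered power theorem.

\begin{theorem}[{\cite{Abramovich97}}]\label{thm:abr}
Let $\mathcal Y\to S$ be a smooth projective family of irreducible positive-dimensional varieties of general type, with $S$ irreducible. Then some fibre power $\mathcal Y_S^n$ has a dominant rational map to a positive-dimensional variety of general type.
\end{theorem}

If the family is defined over $\Q$, the map may be taken over $\Q$ as well. To see this, first specialize it to $\overline\Q$. Then replace its target by the image of $\mathcal Y_S^n$ in the product of the conjugate targets. The function field of this image is Galois stable, so it descends to $\Q$. The image is of general type by induction on the number of factors. Indeed, suppose a subvariety of $V_1\times V_2$ dominates both factors, each of general type. Its general fibres over $V_1$ cover $V_2$, so their components are points or of general type. Viehweg's additivity theorem over a base of general type \cite{Viehweg83} then applies.

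We also use the following selection rule. Let $Y$ be irreducible, and let the polynomial $G$ not vanish identically on $Y^n$. Then we can choose $y_1,\ldots,y_n\in Y$ in turn with $G(y_1,\ldots,y_n)\ne0$, provided that at each step we avoid one hypersurface of degree at most $\deg G$ that does not contain $Y$. Indeed, if $G(y_1,\ldots,y_{i-1},\cdot)$ is not identically zero, pick $\eta\in Y^{n-i}$ such that $G(y_1,\ldots,y_{i-1},\cdot,\eta)$ is not identically zero on $Y$, and avoid its zeros.

In the next two proofs we treat one family $\mathcal Y\to S$ over $\Q$ at a time. By Noetherian induction we may freely shrink $S$. We may also take $S$ to be irreducible, since a smooth connected $\Q$-variety with a rational point is irreducible.

\begin{lemma}\label{lem:gt}
The property $\mathsf P(a,0,1)$ has covering exponents $0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:abr} and Hypothesis BL, the rational points of some $\mathcal Y_S^n$ lie in a proper closed subset. After shrinking $S$, for each $s\in S(\Q)$ there is a polynomial of bounded degree which vanishes on $Y_s(\Q)^n$ but not on $Y_s^n$. The selection rule must therefore fail if we try to choose every $y_i$ rational. So $Y_s(\Q)$ lies on one hypersurface of bounded degree not containing $Y_s$.
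\end{proof}

\begin{lemma}\label{lem:logCY}
For every $\epsilon>0$, the property $\mathsf P(1,1,0)$ has covering exponents $\epsilon$.
\end{lemma}

\begin{proof}
Fix $n\ge2$ with $2/n<\epsilon$. Let $Y\subset\A^j$ be the geometric generic member of the family. The product of $n$ copies of its logarithmic form is a logarithmic form on $Y^n\subset\A^{jn}$. So on a model of $Y^n$, the divisor $K+H\ge K+\partial$ has a nonzero section.

By Bertini's theorem, a general quadric section $Q$ of this model is smooth and irreducible. Its canonical divisor $(K+2H)|_Q$ is the sum of $H|_Q$ and an effective class, so $Q$ is of general type. Integer quadratic polynomials are Zariski dense among all quadratic polynomials. We may thus fix one, $F$, such that $Y^n\cap\{F=w\}$ is irreducible and of general type for generic $w$.

Apply Lemmas \ref{lem:descent} and \ref{lem:gt} to the family
$$\mathcal Y_S^n\to S\times\A^1,\qquad(s,y)\mapsto(s,F(y)).$$
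Outside a proper closed subset of $\mathcal Y_S^n$, each fibre has $O(1)$ integer points. The polynomial $F$ takes $O(N^2)$ values on $Y_s(N)^n$. After shrinking $S$, we obtain for each $s\in S(\Q)$ a polynomial $G_s$ of bounded degree, not vanishing on $Y_s^n$, such that
\begin{equation}\label{eq:tuples}
\#\{y\in Y_s(N)^n:G_s(y)\ne0\}\lesssim N^2.
\end{equation}

Start with $\mathcal S=Y_s(N)$. As long as $\mathcal S$ is nonempty and some hypersurface of degree at most $\deg G_s$, not containing $Y_s$, contains at least half of it, remove those points from $\mathcal S$. This stops after $O(\log N)$ steps. For the remaining set, the selection rule gives at least $(\#\mathcal S/2)^n$ tuples counted in \eqref{eq:tuples}. Hence $\#\mathcal S\lesssim N^{2/n}$. Cover each remaining point by a hyperplane not containing $Y_s$.
\end{proof}

For $j=D$, part (b) follows by applying Lemma \ref{lem:descent} to the graph of $\Phi$, using Theorem \ref{thm:logpoles} and Lemma \ref{lem:logCY}. For $j<D$, extend the signs to an admissible $D$-tuple. Then fix the additional variables at integer values for which $W$ does not become the zero polynomial. \qed

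\section{Proof of Corollary \ref{cor:fractional}}\label{sec:fractional}

Put $\mu=\min\{1/p,1/q'\}$. The two conditions in the corollary say that $\mu>1-\lambda$. Suppose this holds. Then $\mu>l/(2l-1)$, and so
$$l\Big(\frac1p-\frac1q\Big)\ge l(2\mu-1)>\mu.$$
By Theorem \ref{thm:averages},
$$\|I_\lambda f\|_{\ell^q}\lesssim\sum_{m\ge0}2^{m(1-\lambda)}\big\|A_{2^m}|f|\big\|_{\ell^q}\lesssim\sum_{m\ge0}2^{m(1-\lambda-\mu)}\|f\|_{\ell^p}\lesssim\|f\|_{\ell^p}.$$
Conversely, suppose $I_\lambda$ is bounded. Testing it and its adjoint on a point mass shows that $(n^{-\lambda})_{n\ge1}$ lies in both $\ell^q$ and $\ell^{p'}$. Hence $1/q<\lambda$ and $1/p>1-\lambda$. \qed

\begin{thebibliography}{99}

\bibitem{Abramovich97} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997), 481--494.

\bibitem{AV96} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996), 20--34.

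\bibitem{ACK04} G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba, \emph{Trigonometric Sums in Number Theory and Analysis}, de Gruyter, 2004.

\bibitem{BH22} J. Brandes and K. Hughes, \emph{On the inhomogeneous Vinogradov system}, Bull. Aust. Math. Soc. 106 (2022), 396--403.

\bibitem{Broberg04} N. Broberg, \emph{A note on a paper by R. Heath-Brown: ``The density of rational points on curves and surfaces''}, J. Reine Angew. Math. 571 (2004), 159--178.

\bibitem{CHM97} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{Christ98} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices 1998, 1033--1048.

\bibitem{DW26} M. Davidson and T. D. Wooley, \emph{Bombieri--Lang, Hypothesis $K^*$, and Waring's problem}, Hexagon 2612.01182v2 (2026), as cited in \cite{HY26b}.

\bibitem{DHV22} S. Dendrinos, K. Hughes and M. Vitturi, \emph{Some subcritical estimates for the $\ell^p$-improving problem for discrete curves}, J. Fourier Anal. Appl. 28 (2022).

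\bibitem{Gli26} J. Glidewell, \emph{$\ell^p$-improving for discrete fractional integrals and averages on the moment curve}, arXiv:2611.23137.

\bibitem{HKLMY20} R. Han, V. Kova\v c, M. T. Lacey, J. Madrid and F. Yang, \emph{Improving estimates for discrete polynomial averages}, J. Fourier Anal. Appl. 26 (2020), Paper No. 42.

\bibitem{HB02} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{HY26a} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for cubic averages}, arXiv:2612.30128.

\bibitem{HY26b} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for averages along higher powers}, arXiv:2612.32825.

\bibitem{Kim15} J. Kim, \emph{On discrete fractional integral operators and related Diophantine equations}, Math. Res. Lett. 22 (2015), 841--857.

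\bibitem{Oberlin01} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. 8 (2001), 1--6.

\bibitem{Pierce11} L. B. Pierce, \emph{On discrete fractional integral operators and mean values of Weyl sums}, Bull. Lond. Math. Soc. 43 (2011), 597--612.

\bibitem{SW10} P. Salberger and T. D. Wooley, \emph{Rational points on complete intersections of higher degree, and mean values of Weyl sums}, J. Lond. Math. Soc. 82 (2010), 317--342.

\bibitem{SW00} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis II: fractional integration}, J. Anal. Math. 80 (2000), 335--355.

\bibitem{Viehweg83} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\bibitem{Wooley23} T. D. Wooley, \emph{Subconvexity in inhomogeneous Vinogradov systems}, Q. J. Math. 74 (2023), 389--418.

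\end{thebibliography}

\end{document}
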